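# Representation homology of simply connected spaces by parallel transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest, Ramadoss and Yeung proved that the representation homology of a simply connected space is the cohomology of a current Lie algebra over its Sullivan model. We give a short direct proof. Integrating the parallel transport of a universal flat connection over simplices gives a map of dg algebras between the two defining complexes. Its linear part is the de Rham pairing, and this forces it to be a quasi-isomorphism.

## 1. Introduction

Let $k$ be a field of characteristic zero, and let $G$ be an affine algebraic group over $k$ with Lie algebra $\mathfrak g$. The main result of [BRY] is the following.

**Theorem A** ([BRY, Theorem 1.1]). *Let $X$ be a simply connected pointed space of finite rational type. Let $\mathcal A$ be a Sullivan model of $X$ over $k$, with augmentation ideal $\bar{\mathcal A}$. There are isomorphisms of graded commutative algebras*

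*(a) $\mathrm{HR}_*(X,G)\cong H^{-*}(\mathfrak g\otimes\bar{\mathcal A};k)$;*

*(b) $\mathrm{HR}_*(X,G)^G\cong H^{-*}(\mathfrak g\otimes\mathcal A,\mathfrak g;k)$, if $G$ is reductive.*

Reductive groups are understood to be connected. Remark 1 in §6 treats the disconnected case.

### Previous work

The only complete proof I know is that of [BRY]. It has four parts.

1. Quillen's comparison of simplicial groups, complete Hopf algebras and simplicial Lie algebras [Q1] is refined to an equivalence of modules over the category of free groups.
2. A Tor-vanishing theorem over that category and a monoidal Dold–Kan equivalence give an additive comparison with the Quillen model.
3. A truncation argument based on Curtis's connectivity method shows that this comparison is multiplicative.
4. Koszul duality [BFPRW] converts the Quillen model into the Sullivan model.

Derived deformation theory also suggests the result [Kap, Pr, Lu]. That route relies on the equivalence between formal moduli problems and dg Lie algebras. One must also identify the relevant mapping stack and its Lie algebra, and recover the algebra of functions from a formal completion.

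### What is new

We use none of this machinery. We prove directly a more precise statement.

**Theorem B.** *Let $B$ be the simplicial algebra of functions on the scheme of $G$-representations of the Kan loop group of $X$. Let $C$ be the Chevalley–Eilenberg cochain algebra of $\mathfrak g\otimes\bar A$, for a model $A$ as in §2. Formula (5) below defines a $G$-equivariant quasi-isomorphism of commutative dg algebras*
$$\Phi:NB\longrightarrow C.$$

We construct $\Phi$ in §3 and compute its linear part in §4. In §5 we show that the linear part detects whether $\Phi$ is a quasi-isomorphism. The proof needs no Lie model of $X$, no completed group algebra and no model category. Multiplicativity is Fubini's theorem.

Several of the ideas are classical. The series (2) is Chen's transport series [Ch]; see [Kag] for another simplicial version. The gauge triviality of flat connections on a simplex appears in [Hi, §2]. Simplicial groups of closed degree-zero forms appear in [FHT, §25] and [Be, §3]. The principle behind §5 goes back to Moore's comparison theorem and to Quillen [Q2]. Getzler [Ge] compares a different cosimplicial scheme with a Chevalley–Eilenberg algebra. What we need of these ideas is proved below.

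### Standard facts used

Besides elementary homological algebra, we use four textbook facts.

* **Polynomial forms** [FHT, §§10, 12]. Integration is a quasi-isomorphism from the polynomial forms $\Omega(X)$ to the normalized cochains of $X$. A simply connected $X$ of finite rational type has a minimal model $A\to\Omega(X)$ of finite type with $A^0=k$ and $A^1=0$. The minimal model maps quasi-isomorphically to every other model.
* **Eilenberg–Zilber** [W, §8.5], [Ge, §3]. Let $N$ denote normalized chains, that is, chains modulo degeneracies. This functor is exact. The shuffle map $\mathrm{sh}:NU\otimes NW\to N(U\otimes W)$ is a natural, associative and symmetric quasi-isomorphism. It defines the product on the normalized chains of a simplicial algebra.
* **The Koszul resolution** [W, §4.5]. Let $S=k\oplus M$ be an augmented algebra that is either smooth and finitely generated, or free graded commutative. Then $\mathrm{Tor}^S_p(k,k)\cong\Lambda^p(M/M^2)$, with exterior powers taken in the graded sense.
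* **Algebraic groups** [Mi]. The group $G$ is smooth and is a closed subgroup of some $\mathrm{GL}_r$. If $G$ is reductive, its rational representations are semisimple.

We fix an embedding $G\subset\mathrm{GL}_r$. All tensor products follow the Koszul sign rule.

## 2. The two algebras

Represent $X$ by a simplicial set with $X_0=X_1=\{*\}$. For example, take the singular simplices whose 1-skeleton maps to the base point.

**The algebra $B$.** The Kan loop group $\Gamma$ of $X$ is defined as follows [GJ, §V.5]. The group $\Gamma_n$ has generators $[x]$ for $x\in X_{n+1}$, and relations $[s_0y]=1$. The simplicial operators are
$$d_0[x]=[d_1x][d_0x]^{-1},\qquad d_i[x]=[d_{i+1}x]\ \ (i\ge1),\qquad s_i[x]=[s_{i+1}x].\tag{1}$$
Let $B_n$ be the commutative algebra representing $S\mapsto\mathrm{Hom}(\Gamma_n,G(S))$. By definition [BRY, §1.1],
$$\mathrm{HR}_*(X,G)=H_*(NB).$$

Since $\Gamma_n$ is free, $B_n$ is a tensor product of copies of $\mathcal O(G)$ indexed by $X_{n+1}\setminus s_0X_n$. In particular $B_0=k$. For $f\in\mathcal O(G)$ and $x\in X_{n+1}$, let $f_x\in B_n$ be the function $\sigma\mapsto f(\sigma[x])$.

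The trivial representation gives an augmentation of $B$. Its kernel $I$ is generated by the $f_x$ with $f(1)=0$. Put $Q=I/I^2$.

**The algebra $C$.** Let $\Omega_n$ be the algebra of polynomial forms on $\Delta^n$ with coefficients in $k$. Fix a quasi-isomorphism of commutative cochain algebras $A\to\Omega(X)$, with $A$ of finite type, $A^0=k$ and $A^1=0$. Other models are treated in §6. For $a\in A$ and $x\in X_n$, write $a_x\in\Omega_n$ for the resulting form on $x$.

With homological grading, the Chevalley–Eilenberg cochain algebra of $\mathfrak g\otimes\bar A$ is
$$C=(\mathrm{Sym}\,V,\partial),\qquad V_j=\mathfrak g^*\otimes(A^{j+1})^*\quad(j\ge1).$$
We recall the usual description of $\partial$. Choose a basis $e_\lambda$ of $\mathfrak g$ and a homogeneous basis $a_i$ of $\bar A$. Let $v^{\lambda i}$ be the dual basis of $V$, and put
$$\theta=\sum e_\lambda\otimes a_i\otimes v^{\lambda i}\ \in\ \prod_j\mathfrak g\otimes A^j\otimes C.$$
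Then $\partial$ is the unique derivation such that
$$(d+\partial)\theta+\tfrac12[\theta,\theta]=0.$$
Write $\bar C=C_{>0}$. The differential induced on $V=\bar C/\bar C^2$ is the transpose of $d$, up to a sign depending only on the degree.

## 3. The map

Let $E_n=\Omega_n\otimes C$, with total differential $D$, where $\Omega_n^i\otimes C_j$ has degree $i-j$. The degree-zero part
$$E_n^0=\bigoplus_{j=0}^n\Omega_n^j\otimes C_j$$
is an ordinary commutative algebra. Its closed elements form a subalgebra $R_n$, and $R=R_\bullet$ is a simplicial commutative algebra.

The ideals $F^p=\Omega_n\otimes\bar C^p$ are stable under $D$. In any fixed degree, $F^p$ vanishes for large $p$, because $\Omega_n$ is bounded and $\bar C^p\subset C_{\ge p}$.

For $x\in X_n$, put
$$\omega_x=\sum e_\lambda\otimes(a_i)_x\otimes v^{\lambda i}\ \in\ \mathfrak g\otimes E_n^1.$$
The sum is finite, since $(a_i)_x=0$ when $|a_i|>n$. We regard $\omega_x$ as a matrix with entries in $F^1$. The assignment $x\mapsto\omega_x$ commutes with all faces and degeneracies. The equation for $\theta$ says that $\omega_x$ is flat:
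$$D\omega_x+\omega_x^2=0.$$

### Transport from the first vertex

Use the coordinates $t_1,\dots,t_n$ on $\Delta^n$, so that vertex $0$ is the origin. Give $t_i$ and $dt_i$ *weight* one, and give $C$ weight zero. Let $\iota$ be contraction with $\sum t_i\,\partial/\partial t_i$. The derivation $L=D\iota+\iota D$ multiplies elements of weight $w$ by $w$.

Define $h=\iota/w$ in weight $w>0$, and $h=0$ in weight zero. This is the homotopy of the Poincaré lemma. We have $Dh+hD=1$ in positive weight, and hence on all of $E_n^1$.

All degeneracies, and all faces except $d_0$, are pullbacks along maps that are linear in these coordinates. They therefore commute with $h$.

Define a matrix over $E_n^0$ by
$$g_x=1+h\omega_x+h\big((h\omega_x)\,\omega_x\big)+\cdots,\qquad\text{so that}\qquad g_x=1+h(g_x\omega_x).\tag{2}$$
The term with $p$ factors $\omega_x$ has entries in $F^p$. So the sum is finite and $g_x$ is invertible. By the preceding paragraph,
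$$d_ig_x=g_{d_ix}\quad(i\ge1),\qquad s_ig_x=g_{s_ix}\quad(i\ge0).\tag{3}$$

**Lemma 1.** *We have $Dg_x=g_x\omega_x$ and $g_x\in G(E_n^0)$.*

*Proof.* Drop the subscript $x$, and put $y=Dg-g\omega$. Flatness gives $D(g\omega)=y\omega$. Hence
$$Dg=Dh(g\omega)=g\omega-h(y\omega),$$
that is, $y=-h(y\omega)$. By iteration, the entries of $y$ lie in every $F^p$. So $y=0$.

Since $\iota h=0$, we have $\iota g=0$. Therefore
$$Lg=\iota Dg=g\,\iota\omega.$$
Write $\iota\omega=\sum e_\lambda\beta^\lambda$. Each $\beta^\lambda\in E_n^0$ is a sum of terms of positive weight.

Let $\mathcal J\subset\mathcal O(\mathrm{GL}_r)$ be the ideal of $G$. It is stable under the left-invariant vector fields $e_\lambda$. For $f\in\mathcal J$, the chain rule gives
$$L\big(f(g)\big)=\sum_\lambda\beta^\lambda\,(e_\lambda f)(g).$$
The weight-zero component of $f(g)$ is $f(1)=0$. Let $w>0$, and suppose that $f(g)$ vanishes in weights below $w$ for every $f\in\mathcal J$. Then the right side vanishes in weight $w$, and hence so does $f(g)$. By induction, $f(g)=0$ for all $f\in\mathcal J$. ∎

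### A representation of the loop group

For $x\in X_{n+1}$, compare the two transports on the face $d_0x$:
$$\tau(x)=(d_0g_x)\,g_{d_0x}^{-1}\ \in\ G(E_n^0).\tag{4}$$

**Lemma 2.** *The rule $[x]\mapsto\tau(x)$ defines a map of simplicial groups $\Gamma\to G(R)$.*

*Proof.* Both $d_0g_x$ and $g_{d_0x}$ solve $Du=u\,\omega_{d_0x}$. Hence $D\tau(x)=0$, and so $\tau(x)\in G(R_n)$.

By (3) and the simplicial identities,
$$\begin{aligned}
\tau(s_0y)&=(d_0s_0g_y)\,g_y^{-1}=1,\\
d_0\tau(x)&=(d_0g_{d_1x})(d_0g_{d_0x})^{-1}=\tau(d_1x)\,\tau(d_0x)^{-1},\\
d_i\tau(x)&=(d_0g_{d_{i+1}x})\,g_{d_0d_{i+1}x}^{-1}=\tau(d_{i+1}x)\qquad(i\ge1),\\
s_i\tau(x)&=(d_0g_{s_{i+1}x})\,g_{d_0s_{i+1}x}^{-1}=\tau(s_{i+1}x).
\end{aligned}$$
Both equalities in the second line use $d_0d_0=d_0d_1$. The first line is the defining relation of $\Gamma_n$, and the others are (1). ∎

By the definition of $B$, we obtain a map of simplicial algebras $\rho:B\to R$ with $\rho(f_x)=f(\tau(x))$.

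### Integration

For $u\in R_n$, let $u_j$ be its component in $\Omega_n^j\otimes C_j$. Put
$$J(u)=\epsilon_n\int_{\Delta^n}u_n\ \in C_n,\qquad \epsilon_n=(-1)^{n(n-1)/2}.$$

**Lemma 3.** *$J:NR\to C$ is a map of dg algebras.*

*Proof.* The map $J$ preserves the unit. It kills degenerate elements because $\Omega_{n-1}^n=0$.

The equation $Du=0$ gives $(1\otimes\partial)u_n=(-1)^{n-1}du_{n-1}$, where $1\otimes\partial$ is applied without a sign. Since $(-1)^{n-1}\epsilon_n=\epsilon_{n-1}$, Stokes' formula gives
$$\partial J(u)=\epsilon_{n-1}\int_{\Delta^n}du_{n-1}=\sum_i(-1)^iJ(d_iu).$$

Let $u\in R_p$ and $u'\in R_q$. The terms of their shuffle product are the restrictions of $\mathrm{pr}_1^*u\cdot\mathrm{pr}_2^*u'$ to the simplices of the standard triangulation of $\Delta^p\times\Delta^q$. The shuffle signs are the orientations of these simplices. By Fubini's theorem,
$$J(u\cdot u')=\epsilon_{p+q}\int_{\Delta^p\times\Delta^q}\mathrm{pr}_1^*u_p\cdot\mathrm{pr}_2^*u'_q=\epsilon_{p+q}(-1)^{pq}\int_{\Delta^p}u_p\int_{\Delta^q}u'_q.$$
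The sign $(-1)^{pq}$ comes from moving $C_p$ past a $q$-form. Since $\epsilon_{p+q}(-1)^{pq}=\epsilon_p\epsilon_q$, the result is $J(u)J(u')$. ∎

We define the map of dg algebras
$$\boxed{\ \Phi=J\circ N\rho:\ NB\longrightarrow C.\ }\tag{5}$$

**The map $\Phi$ is $G$-equivariant.** The construction commutes with extension of scalars, and $G$ is smooth. So it suffices to check equivariance for $\gamma\in G(\bar k)$. Let $\gamma^*$ denote pullback by conjugation on $B$, and the transpose of $\mathrm{Ad}\,\gamma$ on $C$. Then $\gamma^*\omega_x=\gamma\omega_x\gamma^{-1}$. By (2) and (4), $\gamma^*\tau(x)=\gamma\tau(x)\gamma^{-1}$. Thus $\rho$ commutes with $\gamma^*$, and clearly so does $J$.

## 4. The linear part

Since $\tau(x)\equiv1\pmod{F^1}$, we have $\rho(I)\subset F^1$ and $\rho(I^2)\subset F^2$. So $\Phi$ induces a chain map
$$\Phi_1:NQ\longrightarrow\bar C/\bar C^2=V.$$

**Lemma 4.** *$\Phi_1$ is a quasi-isomorphism.*

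*Proof.* For $f\in\mathcal O(G)$ with $f(1)=0$, let $f'\in\mathfrak g^*$ be its differential at $1$. The rule $f_x\mapsto f'\otimes[x]$ identifies $Q_n$ with $\mathfrak g^*\otimes_{\mathbb Z}(\Gamma_n)_{\mathrm{ab}}$. This identification is simplicial, because multiplication in $G$ is addition to first order. By (1),
$$N_nQ=\mathfrak g^*\otimes N_{n+1}(X;k),$$
and the differential is minus the boundary of $X$.

Let $x\in X_{n+1}$. By (2) and (4),
$$\rho(f_x)\equiv f'\big(d_0h\omega_x-h\omega_{d_0x}\big)\pmod{F^2}.$$
Only the $n$-form component matters for $J$. The term $h\omega_{d_0x}$ has none, because $\Delta^n$ carries no $(n+1)$-forms.

Let $\eta$ be any $(n+1)$-form on $\Delta^{n+1}$. Then $dh\eta=\eta$, and $d_ih\eta=hd_i\eta=0$ for $i\ge1$. So Stokes' formula gives
$$\int_{\Delta^n}d_0h\eta=\int_{\Delta^{n+1}}\eta.$$
Applying this to the $(n+1)$-form component of $\omega_x$, we get
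$$\Phi_1(f'\otimes x)=\epsilon_n\,f'\otimes\Big(a\mapsto\int_{\Delta^{n+1}}a_x\Big)\ \in\ \mathfrak g^*\otimes(A^{n+1})^*.$$

Recall that $N_1(X;k)=0$ and $A^1=0$. So on $H_n$, the map $\Phi_1$ is, up to sign, the identity of $\mathfrak g^*$ tensored with the de Rham pairing
$$H_{n+1}(X;k)\longrightarrow H^{n+1}(A)^*.$$
This is an isomorphism, by the de Rham theorem and the finite type hypothesis. ∎

## 5. From the linear part to the whole map

For a non-unital commutative chain algebra $M$, let $\mathrm{Bar}(M)$ be the double complex with columns $M^{\otimes p}$, $p\ge1$, and horizontal differential
$$b(m_1\otimes\dots\otimes m_p)=\sum_{i=1}^{p-1}(-1)^i\,m_1\otimes\dots\otimes m_im_{i+1}\otimes\dots\otimes m_p.$$
For a chain complex $W$, let $\Lambda(W)$ be the double complex with columns $\Lambda^pW$, $p\ge1$, and zero horizontal differential.

A chain map $M\to W$, $m\mapsto\bar m$, that kills products induces a map of double complexes
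$$\kappa:\mathrm{Bar}(M)\to\Lambda(W),\qquad m_1\otimes\dots\otimes m_p\mapsto\bar m_1\wedge\dots\wedge\bar m_p.$$

**Lemma 5.** *For $M=I_n$ and for $M=\bar C$, the map $\kappa:\mathrm{Bar}(M)\to\Lambda(M/M^2)$ is a quasi-isomorphism on each row.*

*Proof.* The rows do not involve the differential of $M$. The algebra $B_n$ is a filtered union of algebras $\mathcal O(G^l)$, and both constructions commute with filtered colimits. So we may assume that $S=k\oplus M$ is $\mathcal O(G^l)$ or $\mathrm{Sym}\,V$.

The $b$-homology in column $p$ is $\mathrm{Tor}_p^S(k,k)$. By the Koszul resolution, it has the same finite dimension as $\Lambda^p(M/M^2)$ in each degree. It therefore suffices to show that $\kappa$ is surjective on $b$-homology.

Since $M$ is commutative, the antisymmetrization of $m_1\otimes\dots\otimes m_p$ is a $b$-cycle. Its image under $\kappa$ is $p!\,\bar m_1\wedge\dots\wedge\bar m_p$. ∎

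**Proof of Theorem B.** Consider the following commutative diagram of first-quadrant double complexes:
$$\begin{array}{ccccc}
N\mathrm{Bar}(I)&\xleftarrow{\ \mathrm{sh}\ }&\mathrm{Bar}(NI)&\xrightarrow{\ \mathrm{Bar}(\Phi)\ }&\mathrm{Bar}(\bar C)\\[2pt]
\big\downarrow{\scriptstyle N\kappa}&&\big\downarrow{\scriptstyle\kappa}&&\big\downarrow{\scriptstyle\kappa}\\[2pt]
N\Lambda(Q)&\xleftarrow{\ \mathrm{sh}\ }&\Lambda(NQ)&\xrightarrow{\ \Lambda(\Phi_1)\ }&\Lambda(V).
\end{array}$$
The two double complexes on the left have columns $N(I^{\otimes p})$ and $N(\Lambda^pQ)$.

The outer vertical maps are quasi-isomorphisms on rows, by Lemma 5 and the exactness of $N$. The two shuffle maps and $\Lambda(\Phi_1)$ are quasi-isomorphisms on columns. This follows from Eilenberg–Zilber, Lemma 4 and the Künneth formula, since taking coinvariants of a symmetric group is exact in characteristic zero.

These five maps are therefore quasi-isomorphisms of total complexes. By the left square, so is the middle vertical map. By the right square, so is $\mathrm{Bar}(\Phi)$.

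Let $K_p$ be the cone of $\Phi^{\otimes p}:(NI)^{\otimes p}\to\bar C^{\otimes p}$. The $K_p$ are the columns of a double complex whose total complex $K$ we have just shown to be acyclic. Suppose that $K_1$ is not acyclic, and let $m$ be least with $H_m(K_1)\ne0$.

The map $\Phi^{\otimes p}$ is a composite of $p$ maps whose cones are
$$\bar C^{\otimes i}\otimes K_1\otimes(NI)^{\otimes(p-1-i)},\qquad 0\le i\le p-1.$$
Both $\bar C$ and $NI$ lie in degrees $\ge1$. So for $p\ge2$, the Künneth formula gives $H_q(K_p)=0$ for all $q\le m$.

The first column is a subcomplex of $K$ with nonzero homology in total degree $m+1$. The quotient of $K$ by this column has no homology in total degrees $\le m+2$. Hence $H_{m+1}(K)\ne0$, a contradiction.

Thus $NI\to\bar C$ is a quasi-isomorphism. Since $NB=k\oplus NI$ and $C=k\oplus\bar C$, so is $\Phi$. ∎

## 6. Proof of Theorem A

First take $\mathcal A=A$. Part (a) follows from Theorem B by passing to homology.

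For (b), note that $\mathfrak g\otimes A=\mathfrak g\ltimes(\mathfrak g\otimes\bar A)$. So restriction to $\mathfrak g\otimes\bar A$ identifies the relative cochain algebra of $(\mathfrak g\otimes A,\mathfrak g)$ with $C^{\mathfrak g}$. As $G$ is connected, $C^{\mathfrak g}=C^G$. The equivariance of $\Phi$ and semisimplicity give
$$\mathrm{HR}_*(X,G)^G\cong H_*(C)^G=H_*(C^G)=H^{-*}(\mathfrak g\otimes A,\mathfrak g;k).$$

Now let $\mathcal A$ be any augmented model. Take $A$ minimal and choose a quasi-isomorphism $A\to\mathcal A$. It preserves augmentations because $A^0=k$. It induces a $G$-equivariant map from the Chevalley–Eilenberg chain coalgebra of $\mathfrak g\otimes\bar A$ to that of $\mathfrak g\otimes\bar{\mathcal A}$.

The word-length filtration of these coalgebras is increasing, exhaustive and bounded below. By the Künneth formula, the map is a quasi-isomorphism on each graded piece, so it is a quasi-isomorphism. For reductive $G$ it remains one on $G$-coinvariants, which are the relative chains. Dualizing shows that the right sides of (a) and (b) are the same algebras for $\mathcal A$ as for $A$. ∎

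**Remark 1 (disconnected groups).** If only the identity component $G^\circ$ is assumed reductive, the same argument gives
$$\mathrm{HR}_*(X,G)^G\cong H^{-*}(\mathfrak g\otimes\mathcal A,\mathfrak g;k)^{G/G^\circ}.$$
The invariants on the right cannot be omitted. For $X=S^3$ and $G=O_2$, we have $C=k[u]$ with $|u|=2$. Here $C^{\mathfrak g}=k[u]$, whereas $C^G=k[u^2]$. Connectedness is also used in [BRY], where $G$-invariants are identified with $\mathfrak g$-invariants.

**Remark 2 (Quillen models).** The Comparison Theorem $\mathrm{HR}_*(X,G)\cong\mathrm{HR}_*(\mathfrak a,\mathfrak g)$ of [BRY, Theorem 3.1] follows as well. Let $\mathfrak a$ be a positively graded Lie model of $X$ of finite type. Its cochain algebra $A=C^*(\mathfrak a)$ is a model of the kind used in §2.

The Lie cobar construction $\mathcal L$ of the coalgebra $A^*$ is a free resolution of $\mathfrak a$ [FHT, §22]. By definition, $\mathrm{HR}_*(\mathfrak a,\mathfrak g)$ is the homology of the augmented commutative dg algebra representing $S\mapsto\mathrm{Hom}(\mathcal L,\mathfrak g\otimes\bar S)$. These homomorphisms are the Maurer–Cartan elements of $\prod_j\mathfrak g\otimes\bar A^j\otimes\bar S$. So the representing algebra is $C$, with universal element $\theta$, and Theorem B applies.
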